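\documentclass[12pt]{article}
\usepackage[english]{babel}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.5cm]{geometry}
\allowdisplaybreaks[2]

\theoremstyle{plain}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\theoremstyle{remark}
\newtheorem{remark}{Remark}
\theoremstyle{definition}
\newtheorem{definition}{Definition}

\newcommand{\F}{\mathcal F}
\newcommand{\Lie}{\mathcal L}

\title{A criterion for 3D-consistency of negative flows}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We prove that the negative flows of a recursion operator $AB^{-1}$, and all their reductions, are 3D-consistent whenever $A,B$ is a pre-Hamiltonian pair. The order and the number of components are arbitrary, and the additional equations are given by one closed formula. For the standard classes of operators of positive order, consistency is shown to be equivalent to the hereditary property. In general it is strictly stronger.
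\end{abstract}

\section{Introduction}

We consider evolution equations
\begin{equation}\label{ut}
 u_t=f(u,u_x,u_{xx},\dots),\qquad u=(u^1,\dots,u^m),
\end{equation}
with a recursion operator $R=AB^{-1}$, where $A$ and $B$ are differential operators. A negative symmetry of (\ref{ut}) is a flow $(R-\alpha)u_z=0$, that is,
\begin{equation}\label{neg}
 u_z=Bq,\qquad (A-\alpha B)q=0.
\end{equation}
The usual seed symmetries enter (\ref{neg}) through the integration constants in $B^{-1}$; other seeds are treated in Remark \ref{rem:seeds}. Flows of this kind include the associated Camassa--Holm equation \cite{Schiff} and occur in Kupershmidt deformations \cite{KKVV}. Their sums over several values of $\alpha$ appear in reductions of Painlev\'e type \cite{AK}, and for this one needs the flows with different $\alpha$ to be compatible.

Adler \cite{Adler} gave this compatibility a precise meaning and called it 3D-consistency: the equations for the flows $z_i$ must admit a completion by local equations for $u_{z_iz_j}$ after which all cross derivatives agree. He verified it by direct calculation for the potential KdV, Schwarzian KdV, Dym and potential mKdV equations. For a special negative symmetry of the Krichever--Novikov equation he deduced it from the consistency of lattice equations. The lattice method was applied to further scalar equations by Kolesnikov \cite{Kol1,Kol2}. Nijhoff, Zhang and Zhang \cite{NZZ} proved the multidimensional consistency of Cherednik's spin system, which generates the Landau--Lifshitz and Krichever--Novikov hierarchies. These works deal with particular equations. Our aim is to identify the property of $R$ that is responsible for consistency.

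A formal calculation shows what to expect. Let $R'[g]$ denote the derivative of $R$ along the flow $g$. Differentiate $(R-\alpha_i)u_{z_i}=0$ with respect to $z_j$ and subtract the same relation with $i$ and $j$ exchanged. The result is
\begin{equation}\label{formal}
 (\alpha_i-\alpha_j)u_{z_iz_j}=R'[u_{z_j}]u_{z_i}-R'[u_{z_i}]u_{z_j}.
\end{equation}
Substituting this back, we find that the Nijenhuis torsion of $R$ must vanish on $u_{z_i},u_{z_j}$, which points to the hereditary property \cite{Fuchssteiner,GD}. This is not a proof, because the right-hand side of (\ref{formal}) contains integrations that need not be local. We shall see that there are hereditary operators whose negative flows are not consistent.

The right tool is the notion of a pre-Hamiltonian pair. Operators whose image is closed under the commutator appear in \cite{ZS}. Pairs of them were related to commuting local hierarchies by Carpentier \cite{Carpentier}, and in the difference case by Carpentier, Mikhailov and Wang \cite{CMW}. Section \ref{s:def} gives the definitions. In section \ref{s:crit} we prove the implications
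\[
 \text{pre-Hamiltonian pair}\ \Rightarrow\ \text{3D-consistency}\ \Rightarrow\ \text{hereditary property},
\]
the second one for operators of positive order, and show that for the standard classes of operators both can be reversed. In particular, if a scalar recursion operator of positive order generates an infinite sequence of local flows, then its negative flows are 3D-consistent if and only if the local flows commute. In section \ref{s:red} we prove that every reduction of (\ref{neg}) inherits the consistency. This covers the third order equations $u_{xxz}=g$ which are derived from (\ref{neg}) in \cite{Adler}. Section \ref{s:ex} treats local bi-Hamiltonian equations, including the Gelfand--Dickey hierarchies of all orders, the general negative symmetry of the Krichever--Novikov equation, and three hyperbolic equations whose consistency was left aside in \cite{Adler}. It also shows that neither implication can be reversed in general.

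Our additional equations have a finite-dimensional prototype in the chiral type systems which Golubchik and Sokolov \cite{GS} built from two compatible Lie brackets. A related construction with anticommuting nonlocal variables, for bi-Hamiltonian structures, is due to Liu, Wang and Zhang \cite{LWZ}.

\section{Definition of 3D-consistency}\label{s:def}

All considerations are local. Let $\F$ be a field of meromorphic functions, each depending on finitely many of the variables $x,u,u_x,\dots$, which contains these variables and is closed under partial derivatives. Let $D$ be the total $x$-derivative. Operators are $m\times m$ matrices over $\F[D]$, unless stated otherwise. An operator is \emph{non-degenerate} if it has a pseudodifferential inverse. We write $\partial_f$ for the evolutionary derivation with $\partial_fu=f$, and $P'[f]$ for the result of applying it to the coefficients of $P$. Further, $g_*f=\partial_fg$ is the linearization and $[f,g]=\partial_fg-\partial_gf$ is the commutator.

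The letters $a,b,c$ denote \emph{free} vector functions: their $x$-derivatives are new independent variables, annihilated by every $\partial_f$. We often use the following \emph{cancellation rule}. Let $\Psi$ be linear in $a$ and its derivatives, with coefficients in any differential ring. If $P\Psi=0$ and $P$ is non-degenerate, then $\Psi=0$. Indeed, $\Psi$ is an operator applied to $a$, and we can multiply by $P^{-1}$.

Let $B$ be non-degenerate and put
\[
 R=AB^{-1},\qquad L_\lambda=A-\lambda B=(R-\lambda)B.
\]
The operator $L_\lambda$ is degenerate for at most $m$ constants $\lambda$, since eigenvectors of the matrix $R$ with distinct eigenvalues are linearly independent. We exclude these values. Then the linear forms in $q,q_x,\dots$, taken modulo the equation $L_\alpha q=0$ and its derivatives, make up a finite-dimensional space over $\F$. We take a basis of this space as the dynamical variables for $q$. For $m=1$ these are the derivatives of $q$ of order less than the order of $L_\alpha$.

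Choose pairwise distinct constants $\alpha_i$ and abbreviate
\[
 L_i=L_{\alpha_i},\qquad \alpha_{ij}=\alpha_i-\alpha_j,\qquad D_i=D_{z_i},\qquad u_i=Bq_i.
\]
The next definition is that of \cite{Adler}, adapted to systems of any order.

\begin{definition}\label{def:cons}
The equations
\begin{equation}\label{negi}
 u_{z_i}=Bq_i,\qquad L_iq_i=0
\end{equation}
are \emph{3D-consistent} if there are additional equations $q_{i,z_j}=G_{ij}$, $i\ne j$, where $G_{ij}$ is a function of $x$ and finitely many derivatives of $u,q_i,q_j$, such that for distinct $i,j,k$ the equalities
\begin{gather}
 D_j(L_iq_i)=0,\label{C1}\\
 D_j(Bq_i)=D_i(Bq_j),\label{C2}\\
 D_k(G_{ij})=D_j(G_{ik})\label{C3}
\end{gather}
hold in virtue of (\ref{negi}), the additional equations and their $x$-derivatives. The negative flows of $R$ are 3D-consistent if this is so for every choice of the $\alpha_i$.
\end{definition}

We call $A,B$ \emph{coprime} if $XA+YB=1$ for some differential operators $X,Y$. Every rational operator has such a fraction. In this case $q_i=(\alpha_iX+Y)u_{z_i}$, so that all equations can be written for $u$ alone. The additional ones become
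\begin{equation}\label{gij}
 u_{z_iz_j}=g_{ij},\qquad g_{ij}=g_{ji}=D_j(Bq_i).
\end{equation}

Recall that $R$ is a recursion operator for $u_t=f$ if $\Lie_fR=R'[f]-f_*R+Rf_*$ vanishes. Then $f_*A-A'[f]=R(f_*B-B'[f])$, so the operator $E_f=B^{-1}(f_*B-B'[f])$ satisfies
\begin{equation}\label{E}
 L'_\lambda[f]+L_\lambda E_f=f_*L_\lambda\quad\text{for all }\lambda.
\end{equation}
For coprime $A,B$ the operator $E_f=X(AE_f)+Y(BE_f)$ is differential.

Finally, define bidifferential operators $W_0,W_1,W_2$ by
\[
 W(\lambda;a,b)=[L_\lambda a,L_\lambda b]=L'_\lambda[L_\lambda a]b-L'_\lambda[L_\lambda b]a
 =(W_0-\lambda W_1+\lambda^2W_2)(a,b).
\]

\begin{definition}[\cite{Carpentier,CMW}]\label{def:pre}
The operator $B$ is \emph{pre-Hamiltonian} if $W_2=B\omega_B$ for some bidifferential operator $\omega_B(a,b)$. The operators $A,B$ form a \emph{pre-Hamiltonian pair} if there are bidifferential operators $\omega_A,\omega_B$ such that
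\begin{equation}\label{pre}
 L'_\lambda[L_\lambda a]b-L'_\lambda[L_\lambda b]a=L_\lambda\omega_\lambda(a,b),\qquad
 \omega_\lambda=\omega_A-\lambda\omega_B,
\end{equation}
for all $\lambda$. The operator $R$ is \emph{hereditary} if
\begin{equation}\label{her}
 W_0-RW_1+R^2W_2=0,
\end{equation}
where the left-hand side is regarded as a pseudodifferential operator applied to $b$.
\end{definition}

In \cite{Carpentier} such pairs are called integrable. For $a=F\in\F^m$ the left-hand side of (\ref{her}) equals $(\Lie_{AF}R-R\Lie_{BF}R)B$, so (\ref{her}) is the usual hereditary property.

By the cancellation rule, $\omega_\lambda$ is skew-symmetric. Moreover, (\ref{pre}) gives
\[
 [L_\lambda a,[L_\lambda b,L_\lambda c]]
 =L_\lambda\bigl(\omega'_\lambda[L_\lambda a](b,c)+\omega_\lambda(a,\omega_\lambda(b,c))\bigr).
\]
Taking the cyclic sum and cancelling $L_\lambda$, we get
\begin{equation}\label{Jac}
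 \sum_{\text{cyclic}}\bigl(\omega'_\lambda[L_\lambda a](b,c)+\omega_\lambda(a,\omega_\lambda(b,c))\bigr)=0.
\end{equation}
This identity is polynomial in $\lambda$, hence it holds for all $\lambda$.

\section{Criterion of consistency}\label{s:crit}

\subsection{Additional equations}

\begin{proposition}\label{pr:main}
If $A,B$ is a pre-Hamiltonian pair, then equations (\ref{negi}) are 3D-consistent with the equations
\begin{equation}\label{G}
 q_{i,z_j}=G_{ij}=\frac{\omega_{\alpha_i}(q_j,q_i)}{\alpha_i-\alpha_j}.
\end{equation}
\end{proposition}

\begin{proof}
Write $\omega_i=\omega_{\alpha_i}$. We have $L_iq_i=0$ and $L_iq_j=-\alpha_{ij}u_j$. Therefore (\ref{pre}) with $\lambda=\alpha_i$, $a=q_j$, $b=q_i$ reads
\[
 -\alpha_{ij}L'_i[u_j]q_i=\alpha_{ij}L_iG_{ij},
\]
and this is (\ref{C1}).

By skew-symmetry, $G_{ji}=\omega_j(q_j,q_i)/\alpha_{ij}$, whence
\begin{equation}\label{GG}
 G_{ji}-G_{ij}=\omega_B(q_j,q_i).
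\end{equation}
Thus $D_j(Bq_i)-D_i(Bq_j)=W_2(q_j,q_i)-B\omega_B(q_j,q_i)=0$, which is (\ref{C2}).

To prove (\ref{C3}), put $\omega=\omega_i$ and compute
\begin{align*}
 \alpha_{ij}\alpha_{ik}(D_kG_{ij}-D_jG_{ik})
 &=\alpha_{ik}\omega'[u_k](q_j,q_i)-\alpha_{ij}\omega'[u_j](q_k,q_i)\\
 &\quad+\omega(\alpha_{ik}G_{jk}-\alpha_{ij}G_{kj},q_i)\\
 &\quad+\omega(q_j,\omega(q_k,q_i))-\omega(q_k,\omega(q_j,q_i)).
\end{align*}
Since $\omega_\lambda$ is linear in $\lambda$, we have $\alpha_{ik}\omega_j-\alpha_{ij}\omega_k=\alpha_{jk}\omega_i$, and so
\[
 \alpha_{ik}G_{jk}-\alpha_{ij}G_{kj}=\omega(q_k,q_j).
\]
The right-hand side now takes the form
\begin{multline*}
 \omega'[L_iq_k](q_i,q_j)+\omega'[L_iq_j](q_k,q_i)\\
 +\omega(q_i,\omega(q_j,q_k))+\omega(q_j,\omega(q_k,q_i))+\omega(q_k,\omega(q_i,q_j)).
\end{multline*}
This is the sum (\ref{Jac}) for $\lambda=\alpha_i$ and $(a,b,c)=(q_i,q_j,q_k)$, whose remaining term vanishes because $L_iq_i=0$.
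\end{proof}

The same formula governs the whole negative hierarchy attached to one value $\alpha$:
\begin{equation}\label{tower}
 u_{\tau_n}=Bq^{[n]},\qquad L_\alpha q^{[0]}=0,\qquad L_\alpha q^{[n]}=Bq^{[n-1]},\quad n\ge1.
\end{equation}
Introduce the series $q(\mu)=\sum_n(\mu-\alpha)^nq^{[n]}$ and $\partial(\mu)=\sum_n(\mu-\alpha)^nD_{\tau_n}$.

\begin{proposition}\label{pr:tower}
For a pre-Hamiltonian pair, the formulas
\[
 \partial(\mu)u=Bq(\mu),\qquad \partial(\mu)q(\nu)=\frac{\omega_\nu(q(\mu),q(\nu))}{\nu-\mu}
\]
define pairwise commuting derivations $D_{\tau_n}$ of $u$ and all $q^{[n]}$, which preserve the constraints in (\ref{tower}).
\end{proposition}

\begin{proof}
The constraints mean that $L_\mu q(\mu)=0$. The numerator is a power series which vanishes at $\mu=\nu$ by skew-symmetry, so the quotient is a power series. The proof of Proposition \ref{pr:main} remains valid with $\alpha_i,\alpha_j,\alpha_k$ replaced by three formal variables, since their differences are not zero divisors. Identity (\ref{C1}) shows that the constraints are preserved, and (\ref{C2}), (\ref{C3}) give the commutativity on $u$ and on $q(\nu)$.
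\end{proof}

\begin{remark}\label{rem:seeds}
Let $A,B$ be a coprime pre-Hamiltonian pair and let $f_i$ be pairwise commuting local flows with $\Lie_{f_i}R=0$. Then the flows $(R-\alpha_i)u_{z_i}=f_i$, that is, $u_{z_i}=Bq_i$, $L_iq_i=f_i$, are 3D-consistent with
\[
 \alpha_{ij}q_{i,z_j}=\omega_{\alpha_i}(q_j,q_i)+E_{f_j}q_i-E_{f_i}q_j.
\]
To see this, extend $A,B$ to pairs $(a,\kappa)$, with $\kappa$ a constant vector, by $A(a,\kappa)=Aa-\sum\kappa_sf_s$ and $B(a,\kappa)=Ba$. By (\ref{E}), identity (\ref{pre}) holds for $(a,\kappa)$ and $(b,\kappa')$ with the bracket
\[
 \Bigl(\omega_\lambda(a,b)+\sum_s(\kappa_sE_{f_s}b-\kappa'_sE_{f_s}a),\ 0\Bigr).
\]
Each term of the sum (\ref{Jac}) is linear in at least one free function, so the cancellation rule still proves (\ref{Jac}). The proof of Proposition \ref{pr:main} then applies to the pairs $(q_i,e_i)$, where $e_i$ is the $i$-th unit vector.
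\end{remark}

\subsection{Necessary conditions}

We say that $R$ has \emph{positive order} if it is invertible and all entries of some power of $R^{-1}$ have negative order. For $m=1$ this means $\operatorname{ord}A>\operatorname{ord}B$. The eigenvectors of such an operator are abundant enough to test differential identities.

\begin{lemma}\label{l:dense}
Let $R$ have positive order and let $\{\alpha_i\}$ be infinite. If a bidifferential operator $N$ satisfies $N(q_j,q_i)=0$ in virtue of (\ref{negi}) for all $i\ne j$, then $N=0$.
\end{lemma}

\begin{proof}
First, let a linear form $Pq$ vanish in virtue of $L_iq=0$ for infinitely many $i$, say $i=1,2,\dots$. Then each operator $PL_i^{-1}=PB^{-1}(R-\alpha_i)^{-1}$ is differential. By the partial fraction expansion, so is
\[
 PB^{-1}(R-\alpha_1)^{-1}\cdots(R-\alpha_n)^{-1}=PB^{-1}\sum_{l\ge n}c_lR^{-l},\qquad c_l\in\mathbb C.
\]
The order of $R^{-l}$ tends to $-\infty$. For large $n$ this differential operator therefore has negative order and vanishes. Hence $P=0$.

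Now fix $j$ and expand $N(q_j,b)$ in the dynamical variables for $q_j$. The coefficients are linear forms in $b$ which vanish at $b=q_i$ for all $i\ne j$, so they are zero. Thus the coefficient of each derivative of $b$ in $N(a,b)$ is a linear form in $a$ which vanishes at every $q_j$, and it is zero as well.
\end{proof}

In the next statement no assumption is made on the form of $G_{ij}$ or on its dependence on the parameters.

\begin{proposition}\label{pr:nec}
Let $R$ have positive order. If (\ref{C1}) and (\ref{C2}) can be satisfied for all pairs from an infinite set of values $\alpha_i$, then $R$ is hereditary.
\end{proposition}

\begin{proof}
Let $g$ be the common value of the two sides of (\ref{C2}). Applying $D_j$ to $L_\lambda q_i=L_iq_i+(\alpha_i-\lambda)Bq_i$ and using (\ref{C1}), we get
\[
 L'_\lambda[u_j]q_i=(\alpha_i-\lambda)g-L_\lambda G_{ij}.
\]
The same holds with $i$ and $j$ exchanged. Hence
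\[
 W(\lambda;q_j,q_i)=(\alpha_j-\lambda)L'_\lambda[u_j]q_i-(\alpha_i-\lambda)L'_\lambda[u_i]q_j
 =L_\lambda(\Omega_A-\lambda\Omega_B),
\]
where $\Omega_A=\alpha_iG_{ji}-\alpha_jG_{ij}$ and $\Omega_B=G_{ji}-G_{ij}$. So on the pair $(q_j,q_i)$ we have
\[
 W_0=A\Omega_A,\qquad W_1=A\Omega_B+B\Omega_A,\qquad W_2=B\Omega_B.
\]
Let $K$ be a common left denominator of $R$ and $R^2$, that is, a non-degenerate differential operator for which $K_1=KR$ and $K_2=KR^2$ are differential. Then $K_1B=KA$ and $K_2B=K_1A$. It follows that the bidifferential operator $KW_0-K_1W_1+K_2W_2$ vanishes on all pairs $(q_j,q_i)$. It is zero by Lemma \ref{l:dense}, and multiplication by $K^{-1}$ gives (\ref{her}).
\end{proof}

Most scalar recursion operators are weakly nonlocal:
\begin{equation}\label{wnl}
 R=R_++\sum_{s=1}^rp_sD^{-1}\gamma_s,
\end{equation}
where $R_+$ is differential and each of the sets $\{p_s\}$, $\{\gamma_s\}$ is linearly independent over $\mathbb C$. For such $R$ we take as $B$ an operator of order $r$ whose adjoint annihilates all $\gamma_s$. Then
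\begin{equation}\label{ws}
 \gamma_sB=Dw_s,\qquad A=R_+B+\sum_sp_sw_s
\end{equation}
with differential operators $w_s$. This fraction is coprime. Indeed, the $w_sq$ form a complete set of first integrals of the equation $Bq=0$, and on a common solution of $Aq=Bq=0$ they vanish by the independence of the $p_s$.

\begin{proposition}\label{pr:crit}
Let $A,B$ be coprime, let $R$ have positive order, and let one of the following conditions hold:
\begin{itemize}
\item[(a)] $B$ is pre-Hamiltonian (for instance, Hamiltonian or with constant coefficients);
\item[(b)] $m=1$, the operators are of the form (\ref{wnl}), (\ref{ws}), and the $\gamma_s$ are variational derivatives;
\item[(c)] $m=1$, there are $F_0,F_1,\ldots\in\F$ which span an infinite-dimensional space and satisfy $BF_{n+1}=AF_n$, and $R$ is a recursion operator for $u_t=BF_0$.
\end{itemize}
Then the following are equivalent: the negative flows of $R$ are 3D-consistent; $R$ is hereditary; $A,B$ is a pre-Hamiltonian pair. In case (c) these properties are also equivalent to the commutativity of the flows $u_{t_n}=BF_n$.
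\end{proposition}

\begin{proof}
By Propositions \ref{pr:main} and \ref{pr:nec}, it remains to derive (\ref{pre}) from (\ref{her}). This step is essentially contained in \cite{Carpentier,CMW}, and we include it for completeness.

(a) Put $V=W_1-A\omega_B$ and $\omega_A=B^{-1}V$. Then $B\omega_A=V$, and (\ref{her}) gives $A\omega_A=RV=W_0$. Hence $\omega_A=XW_0+YV$ is bidifferential, and (\ref{pre}) holds.

In the other two cases we regard $W_2(a,b)$ as an operator applied to $b$ and divide it by $B$ on the left:
\[
 W_2=B\omega_B+\rho,\qquad \operatorname{ord}\rho<\operatorname{ord}B.
\]
The coefficients of $\rho$ are linear forms in $a$. By (a), it suffices to show that $\rho=0$.

(b) The operator $\gamma_{s*}$ is self-adjoint, so there is a bidifferential operator $\sigma_s$ with
\begin{equation}\label{sigma}
 b\,\gamma_{s*}a-a\,\gamma_{s*}b=D\sigma_s(a,b).
\end{equation}
Apply $\partial_{Ba}$ to $\gamma_sBb=Dw_sb$ and alternate $a$ and $b$. This gives
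\begin{equation}\label{gW}
 \gamma_sW_2(a,b)=D\bigl(w'_s[Ba]b-w'_s[Bb]a-\sigma_s(Ba,Bb)\bigr).
\end{equation}
Thus $\gamma_s\rho$ is a total derivative, which means $\rho^\dagger\gamma_s=0$ for $s=1,\dots,r$. The order of $\rho$ is less than $r$ and the Wronskian of the $\gamma_s$ is nonzero, so $\rho=0$.

(c) Since $\Lie_{AF}R=R\Lie_{BF}R$, induction shows that $R$ is a recursion operator for every $f=BF_n$. Then
\[
 W_2(F_n,b)=(B'[f]-f_*B+BF_{n*}B)b=B(F_{n*}B-E_f)b,
\]
so the coefficients of $\rho$ vanish at $a=F_n$ for all $n$. A nonzero scalar differential operator has a finite-dimensional kernel, hence $\rho=0$.

For the last assertion we use Theorem 0.1 of \cite{Carpentier}. It states that, under the conditions (c), the flows $BF_n$ commute if and only if $A,B$ is a pre-Hamiltonian pair.
\end{proof}

\section{Reductions}\label{s:red}

The equations studied in \cite{Adler} have lower order than (\ref{neg}). They are obtained by fixing the value of a first integral or by imposing a less obvious constraint. We now show that consistency never has to be checked again after such a step.

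\begin{definition}
A \emph{reduction} of (\ref{neg}) is a finite system of equations $\Phi_s=0$, where the $\Phi_s$ are analytic functions of $x$ and of the dynamical variables for $u$ and $q$, such that $D\Phi_s=\sum_lc_{sl}\Phi_l$ in virtue of $L_\alpha q=0$, with analytic $c_{sl}$.
\end{definition}

\begin{proposition}\label{pr:red}
Let $A,B$ be a pre-Hamiltonian pair. Then every reduction of the $i$-th equation (\ref{negi}) is invariant under all $D_j$, $j\ne i$, defined by (\ref{G}). Hence reductions chosen independently for each $i$ are 3D-consistent with equations (\ref{G}). Every first integral $I$ of the equation $L_iq_i=0$ satisfies $D_jI=0$.
\end{proposition}

\begin{proof}
For a free function $a$, define a derivation $\delta$ which commutes with $D$ by
\begin{equation}\label{delta}
 \delta x=0,\qquad \delta u=L_ia,\qquad \delta q_i=-\omega_i(a,q_i).
\end{equation}
By (\ref{pre}) we have $\delta(L_iq_i)=L'_i[L_iq_i]a$, so $\delta$ is well defined on the equation $L_iq_i=0$. The substitution $a=q_j/\alpha_{ji}$ turns $\delta$ into $D_j$.

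The expressions $\delta\Phi_s$ are linear forms in $a$. Modulo the ideal generated by the $\Phi_s$, which is $D$-invariant, they satisfy
\[
 D(\delta\Phi_s)-\sum_lc_{sl}\,\delta\Phi_l=0.
\]
The matrix operator $D-(c_{sl})$ is monic and therefore non-degenerate. By the cancellation rule, all $\delta\Phi_s$ lie in the ideal, and so do all $D_j\Phi_s$. Identities (\ref{C1})--(\ref{C3}) then restrict to the reduced equations. In the same way, $DI=0$ implies $D(\delta I)=0$ and $\delta I=0$.
\end{proof}

\begin{remark}\label{rem:Adler}
Let $m=1$ and let $A,B$ be a coprime pre-Hamiltonian pair without explicit $x$. Suppose that the equations
\[
 u_{xxz_i}=g_i(u,u_x,u_{xx},u_{xxx},u_{z_i},u_{xz_i})
\]
imply (\ref{negi}). Each of them, with its $x$-derivatives, expresses the dynamical variables for $q_i$ through $u_{z_i}$, $u_{xz_i}$ and the derivatives of $u$, so it is a reduction. Proposition \ref{pr:red} gives, for the functions (\ref{gij}),
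\[
 D_j(g_i)=D^2(g_{ij}),\qquad D_k(g_{ij})=D_j(g_{ik}).
\]
These are the conditions of \cite[Definition 1]{Adler}. That definition also requires that $g_{ij}$ contain no $x$-derivatives of $u$ above the second, and this is automatic. If the highest one had order $n\ge3$, then $D^2(g_{ij})$ would have order $n+2$, while $D_j(g_i)$ would have order at most $n+1$.
\end{remark}

The derivation $\delta$ also shows that the original evolution can be added to the system.

\begin{proposition}\label{pr:t}
Let $A,B$ be a coprime pre-Hamiltonian pair and $\Lie_fR=0$. Then the equations $u_t=f$, $q_{i,t}=E_fq_i$ are compatible with (\ref{negi}) and (\ref{G}).
\end{proposition}

\begin{proof}
By (\ref{E}), $D_t(L_\lambda q_i)=f_*L_\lambda q_i$ for all $\lambda$. So $D_t$ preserves the equation $L_iq_i=0$, and $D_t(u_i)=f_*u_i=D_i(f)$. Put $a_t=E_fa$ in (\ref{delta}). Then $[D_t,\delta]u=0$ by (\ref{E}). Applying $[D_t,\delta]$ to $L_iq_i=0$, we obtain $L_i[D_t,\delta]q_i=0$, and the cancellation rule gives $[D_t,\delta]q_i=0$. It remains to substitute $a=q_j/\alpha_{ji}$.
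\end{proof}

\section{Examples}\label{s:ex}

\subsection{Bi-Hamiltonian equations}

\begin{proposition}\label{pr:biham}
Let $A,B$ be compatible local Hamiltonian operators, with $B$ non-degenerate. Then equations (\ref{negi}) and all their reductions are 3D-consistent with
\begin{equation}\label{Gham}
 q_{i,z_j}=\frac{1}{\alpha_i-\alpha_j}\,\frac{\delta}{\delta u}\int\langle q_i,(A-\alpha_iB)q_j\rangle\,dx,
\end{equation}
where $q_i,q_j$ are treated as free functions when the variational derivative is taken.
\end{proposition}

\begin{proof}
It is known that such operators form a pre-Hamiltonian pair \cite{GD,Carpentier}. Indeed, for $L=L_\lambda$ the Jacobi identity reads $\sum_{\text{cyclic}}\int\langle c,L'[La]b\rangle\,dx=0$ \cite{Olver}. By skew-symmetry, two of its terms add up to $\int\langle c,W(\lambda;a,b)\rangle\,dx$. The third is $-\int\langle c,L\omega_\lambda(a,b)\rangle\,dx$, where $\omega_\lambda(a,b)=\frac{\delta}{\delta u}\int\langle b,La\rangle\,dx$. This gives (\ref{pre}), and Propositions \ref{pr:main} and \ref{pr:red} apply.
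\end{proof}

For the KdV equation, $A=D^3-4uD-2u_x$ and $B=D$, and (\ref{Gham}) becomes
\[
 q_{i,z_j}=\frac{2(q_jq_{i,x}-q_iq_{j,x})}{\alpha_i-\alpha_j}.
\]
Fixing the first integral $2qq_{xx}-q_x^2-(4u+\alpha)q^2$ and setting $u=2v_x$, $q=2v_z$, $\alpha\to-4\alpha$, we recover Proposition 1 of \cite{Adler}.

Proposition \ref{pr:biham} applies equally to the Gelfand--Dickey hierarchy of any order \cite{Dickey}, whose first Hamiltonian operator is non-degenerate. The simplest case after KdV is the Boussinesq system $u_t=v_x$, $v_t=\frac13u_{xxx}+\frac83uu_x$, for which \cite{Olver}
\begin{gather*}
 A=\begin{pmatrix}D^3+2uD+u_x&3vD+2v_x\\ 3vD+v_x&A_{22}\end{pmatrix},\qquad
 B=\begin{pmatrix}0&D\\ D&0\end{pmatrix},\\
 A_{22}=\tfrac13D^5+\tfrac53(uD^3+D^3u)-(u_{xx}D+Du_{xx})+\tfrac{16}3uDu.
\end{gather*}
Its negative symmetry was studied in \cite{Adler2}. Here $\omega_B=0$, so $G_{ij}=G_{ji}$ and we may introduce potentials by $u=U_x$, $v=V_x$, $q_i=(V_{z_i},U_{z_i})$. The additional equations are
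\begin{align*}
 \alpha_{ij}U_{z_iz_j}&=V_{z_i}U_{xz_j}+2U_{z_i}V_{xz_j}-(i\leftrightarrow j),\\
 \alpha_{ij}V_{z_iz_j}&=V_{z_i}V_{xz_j}+\tfrac23U_{z_i}U_{xxxz_j}-U_{xz_i}U_{xxz_j}
   +\tfrac{16}3U_xU_{z_i}U_{xz_j}-(i\leftrightarrow j).
\end{align*}

\subsection{Weakly nonlocal operators. Krichever--Novikov equation}

For the operator (\ref{wnl}), put $w_{si}=w_sq_i$. The negative flows take the form
\begin{equation}\label{wneg}
 R_+u_i+\sum_sp_sw_{si}=\alpha_iu_i,\qquad Dw_{si}=\gamma_su_i,\qquad u_i=u_{z_i}.
\end{equation}
Now the formal relation (\ref{formal}) acquires an exact meaning, and $\omega_\lambda$ need not be computed.

\begin{proposition}\label{pr:wnl}
Let the operator (\ref{wnl}) be hereditary and of positive order, and let the $\gamma_s$ be variational derivatives. Then equations (\ref{wneg}) and all their reductions are 3D-consistent with
\begin{equation}\label{wzz}
 \alpha_{ij}u_{z_iz_j}=R'_+[u_j]u_i-R'_+[u_i]u_j
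 +\sum_s\bigl(w_{si}\,p_{s*}u_j-w_{sj}\,p_{s*}u_i+p_s\sigma_s(u_j,u_i)\bigr),
\end{equation}
where $\sigma_s$ is defined by (\ref{sigma}).
\end{proposition}

\begin{proof}
Consistency follows from Propositions \ref{pr:crit}(b) and \ref{pr:red}. The left-hand side of (\ref{gW}) equals $Dw_s\omega_B(a,b)$. Cancel $D$, set $a=q_j$, $b=q_i$ and use (\ref{GG}). This gives
\[
 D_jw_{si}-D_iw_{sj}=\sigma_s(u_j,u_i).
\]
Now apply $D_j$ to the first equation (\ref{wneg}) and alternate $i$ and $j$.
\end{proof}

Consider the Krichever--Novikov equation
\[
 u_t=f=u_{xxx}-\frac{3(u_{xx}^2-Q(u))}{2u_x},\qquad \deg Q\le4.
\]
It has a recursion operator $R=R_++fD^{-1}\gamma_1+u_xD^{-1}\gamma_2$, where $R_+$ is of order four and $\gamma_1,\gamma_2$ are variational derivatives \cite{Sokolov,DS}. This operator is hereditary \cite{Carpentier,Carpentier2}. By Proposition \ref{pr:wnl}, the general negative symmetries, for which $L_\alpha q=0$ is an equation of order six, are 3D-consistent with (\ref{wzz}).

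The special negative symmetry considered in \cite{Adler} is a reduction of the general one \cite{Adler2}. For distinct eigenvalues of $R$, its copies are therefore consistent with each other and also with the unreduced flows. The additional equations, which were not written out in \cite{Adler}, are the restrictions of (\ref{wzz}).

\subsection{Schwarzian KdV equation}

Let $u_t=u_xS$, where $S=u_{xxx}/u_x-\frac32u_{xx}^2/u_x^2$. The recursion operator
\[
 R=u_x(D^2+2S-D^{-1}S_x)u_x^{-1}
\]
generates a commuting hierarchy, so Proposition \ref{pr:crit}(c) applies. In terms of $y=u_z/u_x$, the negative flow is
\[
 y_{xxx}+(2S-\alpha)y_x+S_xy=0.
\]
For $\alpha=0$ its general solution is $u_z=c_0+c_1u+c_2u^2$, where the $c_n$ are first integrals.

The three hyperbolic symmetries
\[
 u_{xz}=2u_x\sqrt{u_z},\qquad u_{xz}=2uu_x,\qquad u_{xz}=\frac{2uu_xu_z}{u^2+1}
\]
are listed in \cite{Adler}, where their consistency with the negative flows is not examined. They are equivalent to $u_z=(u+c)^2$, $u_z=u^2+c$ and $u_z=c(u^2+1)$ with $c_x=0$, so all three are reductions of the flow with $\alpha=0$. By Proposition \ref{pr:red}, each of them is 3D-consistent with all negative flows with $\alpha_j\ne0$ and with their reductions. Since $D_jc=0$, the additional equation is $u_{zz_j}=u_{xz}u_{z_j}/u_x$.

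\subsection{Two counterexamples}

Let $\theta=u_{xx}/u_x$ and $\varepsilon\ne0$. The first order operator
\begin{equation}\label{Reps}
 R=D^{-1}(D-\varepsilon\theta)D=D-\varepsilon\theta+\varepsilon D^{-1}\theta_x
\end{equation}
has the coprime fraction $B=\theta_x^{-1}D$, $A=(D-\varepsilon\theta)B+\varepsilon$. Its negative flows are
\[
 u_{xxz_i}=\Bigl(\varepsilon\frac{u_{xx}}{u_x}+\alpha_i\Bigr)u_{xz_i},
\]
or $Dy_i=\alpha_iy_i$ with $y_i=u_x^{-\varepsilon}u_{xz_i}$. We use $u_i,y_i$ as the dynamical variables for $q_i$.

\begin{proposition}
For every $\varepsilon\ne0$ the operator (\ref{Reps}) is hereditary, but $A,B$ is not a pre-Hamiltonian pair. Its negative flows are 3D-consistent for $\varepsilon=\frac12$ and are not 3D-consistent for $\varepsilon=1$.
\end{proposition}

\begin{proof}
We have $\Lambda R=D\Lambda$, where $\Lambda=u_x^{-\varepsilon}D$ is the linearization of a function of $u_x$. Therefore $\Lambda[f,g]=\partial_f(\Lambda g)-\partial_g(\Lambda f)$. With $\Theta_P=\partial_{Pa}(\Lambda Bb)-\partial_{Pb}(\Lambda Ba)$ we obtain
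\[
 \Lambda W_0=D\Theta_A,\qquad \Lambda W_1=\Theta_A+D\Theta_B,\qquad \Lambda W_2=\Theta_B,
\]
and (\ref{her}) follows.

Put $\gamma=\theta_x$. From $\gamma B=D$ we get $\gamma W_2=(Ba)\gamma_*Bb-(Bb)\gamma_*Ba$. If $W_2=B\omega_B$, this expression is a total derivative, which forces $B^\dagger(\gamma_*-\gamma_*^\dagger)B=0$. That is impossible, because $\gamma_*$ has order three.

Let $\varepsilon=\frac12$. Take $g_{ij}=y_iy_j/(2\alpha_i+2\alpha_j)$, or $g_{ij}=xy_iy_j/2$ if $\alpha_i+\alpha_j=0$. Then $Dg_{ij}=y_iy_j/2$, whence $D_jy_i=0$ and $D_kg_{ij}=0$. All the conditions of consistency are satisfied.

Let $\varepsilon=1$ and $\alpha_i\alpha_j(\alpha_i+\alpha_j)\ne0$, and suppose that $g=g_{ij}$ exists. Since $y_i=D_i\log u_x$, the function $h=D_jy_i=D_iy_j$ satisfies $Dh=\alpha_ih=\alpha_jh$. So $h=0$, and therefore
\[
 Dg=D_j(u_xy_i)=u_xy_iy_j.
\]
Comparing the highest derivatives shows that $g$ does not depend on $u_x,u_{xx},\dots$. The equation then splits into $\xi g=y_iy_j$ and $\eta g=0$, where
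\[
 \xi=\frac{\partial}{\partial u}+y_i\frac{\partial}{\partial u_i}+y_j\frac{\partial}{\partial u_j},\qquad
 \eta=\frac{\partial}{\partial x}+\alpha_iy_i\frac{\partial}{\partial y_i}+\alpha_jy_j\frac{\partial}{\partial y_j}.
\]
Applying the commutators $(\operatorname{ad}\eta)^n\xi$ to $g$, we find
\[
 \alpha_i^ny_i\frac{\partial g}{\partial u_i}+\alpha_j^ny_j\frac{\partial g}{\partial u_j}=(\alpha_i+\alpha_j)^ny_iy_j,\qquad n=1,2,3.
\]
The numbers $\alpha_i,\alpha_j,\alpha_i+\alpha_j$ are distinct and nonzero, so the Vandermonde determinant gives $y_iy_j=0$, a contradiction.
\end{proof}

\section{Conclusion}

We have shown that the 3D-consistency of negative flows is a consequence of the pre-Hamiltonian structure of the recursion operator, and that it passes to all reductions. No Lax representation or lattice equation is needed. The proof of Proposition \ref{pr:main} uses only the identities (\ref{pre}) and (\ref{Jac}), so it also applies to the pairs of difference operators of \cite{CMW}.

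Some questions remain open. We have not treated two different solutions of $L_\alpha q=0$ with the same $\alpha$. Outside the classes of Proposition \ref{pr:crit}, consistency lies strictly between the two properties of Definition \ref{def:pre}, and we have no exact description of it. Finally, we have not settled whether the lattice method is equivalent to the method of the recursion operator, as asked in \cite{Adler}. Proposition \ref{pr:red} covers a flow obtained from a lattice only once it is known to be a reduction of (\ref{neg}).

\end{document}
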